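# A one-page proof of Chen's localization length bounds for decaying random potentials on $\mathbb Z^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Chen proved lower bounds on the localization length of most eigenfunctions of $\Delta+\lambda V$ on $\mathbb Z^2$, where $V$ is a Gaussian potential decaying like $|x|^{-\sigma}$, $0<\sigma\le\frac12$. His proof uses a Feynman graph expansion. We deduce the full theorem from a deterministic inequality with a one-page proof, which shows that the conclusion holds at every sufficiently large length scale. In an independent supplement, also without graphs, we strengthen Chen's main dynamical estimate and prove a bound for individual eigenfunctions.

## 1. Introduction

### 1.1 Chen's theorem

Write $|x|=\max(|x_1|,|x_2|)$, let $\mathbf e_x$ be the unit vector at $x$, and let $\|\cdot\|$ denote the $\ell^2(\mathbb Z^2)$ norm or the operator norm. Put
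$$H=\Delta+\lambda V,\qquad (\Delta f)(x)=\sum_{y\sim x}f(y),$$
where the sum is over the four nearest neighbours of $x$. The random model is
$$V(x)=v(x)\omega_x,\qquad |v(x)|\le C_0(1+|x|)^{-\sigma},\qquad 0<\sigma\le\tfrac12, \tag{1}$$
with $v$ real and $\omega_x$ independent standard Gaussians. Chen [C1] imposes a Fourier condition on $v$ which implies this bound. We need only the bound.

For an integer $L\ge1$, let $H_L$ be the Dirichlet restriction of $H$ to $\Lambda_L=\{|x|\le L\}$. Let $(\psi_\alpha)$ be any orthonormal eigenbasis of $H_L$, with eigenvalues $E_\alpha$. We extend each $\psi_\alpha$ by zero to $\mathbb Z^2$. Localization at scale $\ell$ is measured by the smallness of
$$S(\psi)=\sum_{x\in\Lambda_L}|\psi(x)|\,\|R_x\psi\|,$$
where $R_x=R_{x,\delta,\ell}$ is a cutoff to a shell around $x$.

Chen takes the cutoff from [C2]. It is $R_x(y)=K_\ell(y-x)-K_{\delta\ell}(y-x)$, where $K_s(y)=1$ for $|y|\le\lfloor s\rfloor/2$ and $K_s(y)=0$ for $|y|\ge\lfloor s\rfloor$. Thus, if $\delta\ell\ge1$,
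$$R_x(y)=1\quad\text{whenever}\quad \delta\ell\le|y-x|\le\ell/8. \tag{2}$$
In [C1] the shell is also described coordinate by coordinate. To cover both descriptions, our main proof uses only that
$$R_x=1\ \text{ on }x+A,\qquad A=\{y:\ \delta\ell\le|y_i|\le\ell/8\ \text{ for } i=1,2\}. \tag{3}$$

Finally, set
$$I_\tau=(-4+\tau,-\tau)\cup(\tau,4-\tau),\qquad N_L=\#\{\alpha:\ E_\alpha\in I_\tau,\ S(\psi_\alpha)<\delta^{4/5}\},$$
$$\ell_*=\lambda^{-\frac{2-\eta}{1-2\sigma}}\quad(\sigma<\tfrac12),\qquad\qquad \ell_*=2^{\lambda^{-1/4+\eta}}\quad(\sigma=\tfrac12).$$

**Chen's theorem** ([C1, Theorem 2.1]). *Let $\delta>0$ be sufficiently small, let $0<\lambda\ll\tau<\delta$, and let $\eta>0$. For $\lambda<\lambda_0(\sigma,\eta)$, the bound*
$$\liminf_{L\to\infty}\ \mathbb E\Big[1-\frac{N_L}{|\Lambda_L|}\Big]\ \ge\ 1-\delta^{1/5} \tag{4}$$
*holds at a length $\ell=\ell_\sigma(\lambda)\ge C_\sigma\ell_*$, where $C_\sigma>0$ and $C_{1/2}=1$.*

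### 1.2 Previous work

For $\sigma=0$, Schlag, Shubin and Wolff [SSW] proved the lower bound $\lambda^{-2+\eta}$. For $\sigma>\frac12$, Bourgain [B] proved absolutely continuous spectrum in $I_\tau$ at small coupling, with high probability. For $0<\sigma\le\frac12$, Chen's theorem is the best result I know, and I know of no proof other than his.

Chen reduces the theorem to the estimate [C1, Lemma 3.4]
$$\sup_{\|\phi\|=1}\mathbb E\,\big\|\mathbf 1_{I_\tau}(H)(e^{-itH}-e^{-it\Delta})\phi\big\|^2\le C\tau^{1/2}+\lambda^\eta,\qquad t=\delta^{4/5}\ell_\sigma(\lambda). \tag{5}$$
The proof of (5) occupies Sections 4–8 of [C1]. It uses a resolvent expansion of growing order, a dyadic Wick expansion, spanning-tree bounds on Feynman graphs, and the time partitioning of Erdős and Yau [EY].

For non-decaying potentials, Black, Drogin and Hernández [BDH1] found a much simpler method; see also [H]. They apply the noncommutative Khintchine inequality to the first Dyson term and control the higher terms recursively. This gives $\|e^{-itH}-e^{-it\Delta}\|\lesssim\lambda\sqrt t$, up to logarithms, for a spatially truncated potential. In [BDH2] they go on to prove diffusion somewhat beyond time $\lambda^{-2}$. Those estimates do not exploit the decay in (1) and do not give the scales $\ell_*$.

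### 1.3 What is new

Our proof of Chen's theorem is the following deterministic inequality.

**Theorem 1.** *There is an absolute constant $C$ such that, for every real potential $V$ and all $\lambda>0$, $L\ge1$, $0<\delta<1$ and $\ell\ge1/\delta$,*
$$\frac{\#\{\alpha:\ S(\psi_\alpha)<\frac12\}}{|\Lambda_L|}\ \le\ C\delta^{2/3}\Big(1+\frac{\ell^2}{L}+\frac{\ell^2\lambda^2}{|\Lambda_L|}\sum_{x\in\Lambda_L}V(x)^2\Big). \tag{6}$$
*Consequently, there is an absolute $\delta_0>0$ such that, in the model (1), the bound (4) holds for all $\delta\le\delta_0$, all $\lambda,\tau>0$, and every $\ell\ge1/\delta$.*

This contains Chen's theorem. Since $\lambda<\delta$ there, we may take $\ell_\sigma(\lambda)=\max(\ell_*,1/\lambda)$. This maximum equals $\ell_*$ when $\eta<\frac14$ and $\lambda$ is small.

The proof uses Parseval's identity, Cauchy–Schwarz and van der Corput's lemma. Its only probabilistic input is $\mathbb E\omega_x^2=1$. It can be this short because (4) is an average over a basis. Such an average needs control of $V$ only in the normalized Hilbert–Schmidt norm, which tends to zero as $L\to\infty$. In particular, the scales $\ell_*$ play no special role in (4). I have not seen this observation in the literature.

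The functional $S$ and its link with the dynamics are due to Chen, Erdős and Yau [C2]. The general principle that most eigenfunctions reflect the local limit of an operator is familiar from quantum ergodicity on graphs [AS].

Unlike (4), the intermediate estimate (5) is sensitive to the region near the origin, where the disorder is strongest. So that nothing is lost by bypassing it, we also prove the following result. Put
$$\Theta(T)=T^{1-2\sigma}\log^4T.$$

**Theorem 2.** *Assume (1) and fix $0<\tau<1$. There are $c,C>0$, depending only on $\sigma,\tau,C_0$, with the following properties.*

*(a) Let $r\ge3$ be an integer with $\lambda^2\Theta(r\log r)\le c$. With probability at least $1-1/r$,*
$$|\psi(x)|^2\le C\,\frac{\log^2r}{r}\sum_{r\le|y-x|\le2r}|\psi(y)|^2 \tag{7}$$
*simultaneously for all $x\in\mathbb Z^2$, all $E\in I_\tau$, and all $\psi$ solving $H\psi=E\psi$ on $\{|y-x|<2r\}$.*

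*(b) For all $T\ge3$,*
$$\mathbb E\sup_{0\le t\le T}\big\|\mathbf 1_{I_\tau}(H)(e^{-itH}-e^{-it\Delta})\big\|^2\le C\lambda^2\,T^{1-2\sigma}\log^6T.$$

Take $\eta<\frac14$ and $T=\ell_*$. The right side of (b) is then $O(\lambda^\eta\log^6\frac1\lambda)$ for $\sigma<\frac12$, and $O(\lambda^{1/2+6\eta})$ for $\sigma=\frac12$. Both are below $\tau^{1/2}$ for small $\lambda$, so (b) gives (5) at Chen's scales, and in operator norm. At $\sigma=\frac12$, part (b) improves the exponent $\frac14$ to $\frac13$, and part (a) reaches lengths $\exp(c\lambda^{-1/2})$.

Section 2 is the complete proof of Chen's theorem. Section 3 proves Theorem 2 and is independent of it.

## 2. Proof of Theorem 1

In this section $C$ denotes absolute constants. Put $\Lambda=\Lambda_L$ and $t=\delta^{1/3}\ell$, so that $t\ge\delta\ell\ge1$.

**Step 1. The free wave lies mostly in $A$.** The operator $e^{-it\Delta}$ is convolution with $u(y)=a(y_1)a(y_2)$, where
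$$a(n)=\frac1{2\pi}\int_0^{2\pi}e^{i\varphi(k)}\,dk,\qquad \varphi(k)=nk-2t\cos k.$$
By Parseval, $\sum_n|a(n)|^2=1$ and $\sum_n n^2|a(n)|^2=2t^2$.

Van der Corput's lemma [St, Ch. VIII, §1.2] states that $|\int_Je^{i\varphi}|\le C\mu^{-1/j}$ if $\varphi'$ is monotone and $|\varphi^{(j)}|\ge\mu$ on the interval $J$, for $j=1$ or $2$. Let $|n|\le t$. On each of the eight intervals $[m\pi/4,(m+1)\pi/4]$, the function $\varphi'=n+2t\sin k$ is monotone, and either $|\varphi'|\ge(\sqrt2-1)t$ throughout or $|\varphi''|\ge\sqrt2\,t$ throughout. Hence $|a(n)|^2\le C/t$ for $|n|\le t$.

Let $b=u\mathbf 1_{A^c}$. By this bound and Chebyshev's inequality,
$$\|b\|^2\le2\sum_{|n|<\delta\ell}|a(n)|^2+2\sum_{|n|>\ell/8}|a(n)|^2\le C\Big(\frac{\delta\ell}t+\frac{t^2}{\ell^2}\Big)\le C\delta^{2/3}. \tag{8}$$

**Step 2. An inequality for one eigenfunction.** Put $\rho_\alpha=\|(\Delta-E_\alpha)\psi_\alpha\|$, with $\Delta$ acting on all of $\mathbb Z^2$. Since $|e^{-its}-e^{-itE}|\le t|s-E|$, we have
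$$\|u*\psi_\alpha-e^{-itE_\alpha}\psi_\alpha\|\le t\rho_\alpha .$$
By Cauchy–Schwarz, $\|u\|=1$, $A=-A$ and (3),
$$\big|\big((u\mathbf 1_A)*\psi_\alpha\big)(x)\big|\le\|\mathbf 1_{x+A}\psi_\alpha\|\le\|R_x\psi_\alpha\|.$$
Splitting $u=u\mathbf 1_A+b$, we obtain
$$1-t\rho_\alpha\le|\langle\psi_\alpha,u*\psi_\alpha\rangle|\le S(\psi_\alpha)+\|b*\psi_\alpha\|.$$
Therefore
$$S(\psi_\alpha)<\tfrac12\quad\Longrightarrow\quad\|b*\psi_\alpha\|^2+t^2\rho_\alpha^2\ge\tfrac18. \tag{9}$$

**Step 3. Sum over the basis.** For any linear map $F:\ell^2(\Lambda)\to\ell^2(\mathbb Z^2)$,
$$\sum_\alpha\|F\psi_\alpha\|^2=\operatorname{tr}F^*F=\sum_{x\in\Lambda}\|F\mathbf e_x\|^2.$$
Apply this first to convolution with $b$. Then apply it to $F=\Delta-H_L$, for which
$$\|F\psi_\alpha\|=\rho_\alpha,\qquad F\mathbf e_x=-\lambda V(x)\mathbf e_x+\sum_{y\sim x,\ y\notin\Lambda}\mathbf e_y.$$
Exactly $4(2L+1)$ edges leave $\Lambda$, so
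$$\sum_\alpha\|b*\psi_\alpha\|^2=|\Lambda|\,\|b\|^2,\qquad\sum_\alpha\rho_\alpha^2=4(2L+1)+\lambda^2\sum_{x\in\Lambda}V(x)^2.$$
Together with (9), this gives
$$\#\{\alpha:S(\psi_\alpha)<\tfrac12\}\le8|\Lambda|\,\|b\|^2+8t^2\Big(4(2L+1)+\lambda^2\sum_{x\in\Lambda}V(x)^2\Big).$$
Divide by $|\Lambda|=(2L+1)^2$, and use (8) and $t^2=\delta^{2/3}\ell^2$. This proves (6).

**Step 4. Take expectations.** In the model (1),
$$\frac1{|\Lambda|}\sum_{x\in\Lambda}\mathbb E\,V(x)^2\le CC_0^2L^{-2\sigma}\longrightarrow0\qquad(L\to\infty).$$
If $\delta^{4/5}\le\frac12$, then (6) gives $\limsup_L\mathbb E N_L/|\Lambda_L|\le C\delta^{2/3}$. This is at most $\delta^{1/5}$ when $\delta$ is below an absolute constant. This proves (4), and with it Chen's theorem. ∎

**Remark.** Chen works with $L>e^{\lambda^{-2}}$. For $\ell=\ell_*$ and small $\lambda$, all such $L$ satisfy $\ell^2\le L^{2\sigma}\le L$. So (6) gives $\mathbb E N_L/|\Lambda_L|\le C\delta^{2/3}$ for each of these boxes, without passing to the limit.

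## 3. Supplement: proof of Theorem 2

Constants may now depend on $\sigma,\tau,C_0$. For $T\ge3$ and $E\in\mathbb R$, put
$$z=E+i/T,\qquad W=W_E=|\Delta-z|^{-1/2}.$$
This is a positive invertible Fourier multiplier with $\|W\|^2\le T$. Both parts of the theorem follow from a bound on
$$M=\sup_{E\in I_\tau}\|W_EVW_E\|.$$

Estimating a random potential between half-resolvents is the strategy of Bourgain [B], as developed by Cuenin, Merz and Stefanescu [CM, CMS]. They use entropy bounds and chaining. We use the noncommutative Khintchine inequality instead, following the idea of [BDH1].

### 3.1 Three lemmas

The first lemma is a standard trace estimate of Agmon–Hörmander type.

**Lemma 3.** *If $E\in I_\tau$ and $Q$ is a square of $n\times n$ sites, then*
$$\|\mathbf 1_QW\|^2\le Cn\log T,\qquad\|vW\|^2\le CT^{1-2\sigma}\log^2T.$$

*Proof.* The symbol of $\Delta$ is $\varepsilon(k)=2\cos k_1+2\cos k_2$. Put $\gamma=\sqrt{\tau/8}$. If $|\sin k_1|$ and $|\sin k_2|$ are both less than $\gamma$, then $\varepsilon(k)$ is within $4\gamma^2=\tau/2$ of $\{0,\pm4\}$, so $|\varepsilon(k)-E|\ge\tau/2$.

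We can therefore split any $f$ orthogonally as $f_0+f_1+f_2$, where $\|Wf_0\|\le C\|f\|$ and $\hat f_i$ is supported in $\{|\sin k_i|\ge\gamma\}$ for $i=1,2$. Fix $x_1$. Use Plancherel in $x_2$, Cauchy–Schwarz in $k_1$, and the substitution $s=\varepsilon(k)$:
$$\sum_{x_2}|Wf_1(x)|^2\le\|f\|^2\sup_{k_2}\int_{|\sin k_1|\ge\gamma}\frac{dk_1}{|\varepsilon(k)-z|}\le C\|f\|^2\int_{-4}^4\frac{ds}{|s-z|}\le C\|f\|^2\log T.$$
Sum over the $n$ values of $x_1$, and treat $f_2$ symmetrically. This proves the first bound.

For the second, use the pointwise inequality
$$v^2\le CT^{-2\sigma}+C\sum_{1\le2^j\le2T}2^{-2\sigma j}\mathbf 1_{\Lambda_{2^j}}.$$
There are $O(\log T)$ terms. By $\|W\|^2\le T$ and the first bound, each contributes at most $CT^{1-2\sigma}\log T$. ∎

The next lemma is a form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier [LP]. We include the standard proof, as presented in [vH, H].

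**Lemma 4.** *Let $X=\sum_ig_iB_i$ be a finite sum, where the $B_i$ are Hermitian $d\times d$ matrices and the $g_i$ are independent standard Gaussians. For every integer $p\ge1$,*
$$\mathbb E\|X\|^{2p}\le d\,\Big(2p\,\Big\|\sum_iB_i^2\Big\|\Big)^p.$$

*Proof.* Put $m=2p-2$. Gaussian integration by parts gives
$$\mathbb E\operatorname{tr}X^{2p}=\sum_i\sum_{q=0}^m\mathbb E\operatorname{tr}(B_iX^qB_iX^{m-q}).$$
In an eigenbasis of $X$, with eigenvalues $\mu_j$, the trace on the right is $\sum_{j,k}|(B_i)_{jk}|^2\mu_k^q\mu_j^{m-q}$. By the weighted arithmetic–geometric mean inequality, this is at most $\operatorname{tr}(B_i^2X^m)$. Hence
$$\mathbb E\operatorname{tr}X^{2p}\le(2p-1)\Big\|\sum_iB_i^2\Big\|\,\mathbb E\operatorname{tr}X^{2p-2}.$$
Iterate, and use $\|X\|^{2p}\le\operatorname{tr}X^{2p}$. ∎

**Lemma 5.** *We have $\mathbb E\|V\|^2\le C$, $\ \mathbb EM^2\le C\Theta(T)$, and $\mathbb P\big(M^2>C\Theta(T)\big)\le1/T$. Here $\|V\|=\sup_x|V(x)|$.*

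*Proof.* Let $p=\lceil3\sigma^{-1}\log T\rceil$ and $Y=\sup_x(1+|x|)^{\sigma/2}|V(x)|$. Since $\sigma p\ge3$,
$$\mathbb EY^{2p}\le(2pC_0^2)^p\sum_x(1+|x|)^{-\sigma p}\le(Cp)^p. \tag{10}$$
Taking $T=3$ proves the first claim.

Let $V'$ be the restriction of $V$ to $|x|\le T^{2/\sigma}$. Then $\|V-V'\|\le Y/T$, so $\|W(V-V')W\|\le Y$. Moreover,
$$WV'W=\sum_{|x|\le T^{2/\sigma}}\omega_xB_x,\qquad B_x=v(x)\,W\mathbf 1_{\{x\}}W.$$
The ranges of these self-adjoint operators span a space of dimension at most $9T^{4/\sigma}$. Also $B_x^2=\|W\mathbf e_x\|^2\,v(x)^2\,W\mathbf 1_{\{x\}}W$. For $E\in I_\tau$, Lemma 3 (with $n=1$) therefore gives
$$\Big\|\sum_xB_x^2\Big\|\le C\log T\,\|vW\|^2\le CT^{1-2\sigma}\log^3T.$$
By Lemma 4, $\mathbb E\|WV'W\|^{2p}\le9T^{4/\sigma}(C\Theta(T))^p$.

Choose a $1/T$-net $\mathcal E\subset I_\tau$ with at most $9T$ points. If $|E-E'|\le1/T$, then $W_EW_{E'}^{-1}$ is a Fourier multiplier of norm at most $\sqrt2$. Hence
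$$M\le Y+2\max_{E\in\mathcal E}\|W_EV'W_E\|.$$
Bound the $2p$-th power of the maximum by the sum over $\mathcal E$. Using (10) and $(81T^{1+4/\sigma})^{1/p}\le C$, we get $(\mathbb EM^{2p})^{1/p}\le C\Theta(T)$. Jensen's inequality gives the second claim. Markov's inequality gives the third, since $e^{-p}\le1/T$. ∎

### 3.2 The resolvent

Suppose that $\lambda M\le\frac12$ and $E\in I_\tau$. The operator $U=W(\Delta-z)W$ is unitary, and $W(H-z)W=U+\lambda WVW$. The inverse $G$ of the latter operator therefore satisfies $\|G\|\le2$ and $\|G-U^{-1}\|\le2\lambda M$. Moreover,
$$(H-z)^{-1}=WGW,\qquad D(E):=(H-z)^{-1}-(\Delta-z)^{-1}=W(G-U^{-1})W. \tag{11}$$
By Lemma 3, for every square $Q$ of $n\times n$ sites,
$$\|\mathbf 1_Q(H-z)^{-1}\|\le C_1\sqrt{nT\log T}. \tag{12}$$

### 3.3 Proof of part (a)

Take $T=\kappa r\log r$, where the constant $\kappa\ge1$ is so large that $C_1\sqrt{(4r+1)T\log T}\le T/2$ for all $r\ge3$. If $c$ is small enough, Lemma 5 shows that $\lambda M\le\frac12$ with probability at least $1-1/r$. We work on this event.

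Let $\chi(y)$ equal $1$ for $|y-x|\le r$, equal $0$ for $|y-x|\ge2r$, and be linear in $|y-x|$ in between. Put $f=\chi\psi$ and $g=(H-E)f$. The eigenvalue equation gives $g(y)=\sum_{y'\sim y}(\chi(y')-\chi(y))\psi(y')$, so
$$\|g\|^2\le\frac{16}{r^2}\sum_{r\le|y-x|\le2r}|\psi(y)|^2.$$

Now $f=(H-z)^{-1}(g-if/T)$. Applying (12) with $Q=x+\Lambda_{2r}$ gives $\|f\|\le\frac T2\|g\|+\frac12\|f\|$, that is, $\|f\|\le T\|g\|$. Applying (12) again with $Q=\{x\}$ gives
$$|\psi(x)|=|f(x)|\le2C_1\sqrt{T\log T}\,\|g\|.$$
Since $T\log T\le Cr\log^2r$, this proves (7). ∎

### 3.4 Proof of part (b)

Here we define $M$ using $I_{\tau/4}$ in place of $I_\tau$. Put $P=\mathbf 1_{I_\tau}(H)$ and $Z_t=e^{-itH}-e^{-it\Delta}$. By Lemma 5, it suffices to show that
$$\|PZ_t\|\le C\lambda\,(\|V\|+M\log T)\qquad(0\le t\le T). \tag{13}$$
Since $\|Z_t\|\le2$, we may assume $\lambda M\le\frac12$.

Choose $h\in C_c^\infty(I_{\tau/2})$ with $0\le h\le1$ and $h=1$ on $I_\tau$. Duhamel's formula gives $\|Z_s\|\le|s|\lambda\|V\|$. Writing $h$ as a Fourier integral, we get
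$$\|P(1-h(\Delta))\|=\|P(h(H)-h(\Delta))\|\le C\lambda\|V\|.$$
Since $e^{-itH}$ commutes with $P$, and $e^{-it\Delta}$ commutes with $h(\Delta)$, it follows that $\|PZ_t(1-h(\Delta))\|\le C\lambda\|V\|$.

It remains to bound $PZ_th(\Delta)$. For every real $E$,
$$D(E)=i\int_0^\infty e^{isE}e^{-s/T}Z_s\,ds=-\lambda(H-z)^{-1}V(\Delta-z)^{-1}.$$
The last expression shows that $D$ is integrable in norm. By Fourier inversion,
$$PZ_th(\Delta)=\frac{e^{t/T}}{2\pi i}\int_{\mathbb R}e^{-itE}\,PD(E)h(\Delta)\,dE.$$

If $E\notin I_{\tau/4}$, then $\operatorname{dist}(E,I_{\tau/2})\ge c(1+|E|)$. Hence $\|PD(E)h(\Delta)\|\le C\lambda\|V\|(1+|E|)^{-2}$, and these energies contribute at most $C\lambda\|V\|$.

For the remaining energies, note that $\int_{-4}^4\|W_E\phi\|^2\,dE\le C\|\phi\|^2\log T$, by Plancherel and Fubini. By (11) and Cauchy–Schwarz, for $\|\phi\|,\|\phi'\|\le1$,
$$\int_{I_{\tau/4}}|\langle\phi,D(E)\phi'\rangle|\,dE\le2\lambda M\int_{-4}^4\|W_E\phi\|\,\|W_E\phi'\|\,dE\le C\lambda M\log T.$$
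This proves (13). ∎

### 3.5 A second proof of Chen's theorem

Part (a) also yields (4), by an argument that treats each eigenfunction separately and does not need $V$ to be negligible on most of the box.

Let $\delta\le1/32$, let $\ell\ge1/\delta$ be large, and suppose that $\lambda^2\Theta(\ell\log\ell)\le c$. For $\eta<\frac14$ and small $\lambda$, this allows $\ell=\ell_*$. Take $r=\lfloor\ell/16\rfloor\ge\ell/32$. By (2) and (7), with probability at least $1-32/\ell$, every eigenfunction of every $H_L$ with energy in $I_\tau$ satisfies
$$S(\psi)\ \ge\ c'\,\frac{\sqrt\ell}{\log\ell}\sum_{|x|\le L-\ell}|\psi(x)|^2 ,$$
where $c'>0$ depends only on $\sigma,\tau,C_0$.

For large $\ell$ the prefactor is at least $1$. Each eigenfunction counted by $N_L$ then has at least half of its mass in the strip $L-\ell<|x|\le L$, which has at most $16\ell L$ sites. Since $\sum_\alpha|\psi_\alpha(x)|^2=1$ at each site, $N_L\le32\ell L$ on this event. Therefore
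$$\frac{\mathbb EN_L}{|\Lambda_L|}\le\frac{8\ell}L+\frac{32}\ell,$$
which gives (4) for small $\delta$.
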